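\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, hyperref, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title[On the exponents of free arrangements]
{On the exponents\\ of free arrangements of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

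\begin{document}

\begin{abstract}
We bound the exponents of a free arrangement in terms of its rank. For every subarrangement of the resonance arrangement we describe the module of logarithmic $1$-forms by trivalent trees. This characterizes the free subarrangements and shows that their exponents never exceed the rank. For an arbitrary free arrangement in characteristic zero, we prove that the exponents are at most a constant times the rank times the size of the largest localization of bounded rank. In particular, free complex arrangements with coefficients in a fixed finite set have at most quadratically many hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $x_1,\dots,x_n$ be the coordinates of $V\coloneqq F^n$. For a set $I$ of indices put $x_I\coloneqq\sum_{i\in I}x_i$ and $H_I\coloneqq\ker x_I$.

\begin{definition}
The \df{resonance arrangement} is $\R_n\coloneqq\{H_I\mid \emptyset\ne I\subseteq[n]\}$. Its subarrangements are the \df{$0/1$-arrangements}.
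\end{definition}

\begin{example}
A graph $G$ on $[n]$ defines the \df{connected subgraph arrangement} $\A_G$, which consists of those $H_I$ for which $G[I]$ is connected. Cuntz and K\"uhne \cite{CK} classified the connected graphs with free $\A_G$ over $\QQ$. Only four families occur: paths, cycles, and paths with one leaf or one triangle attached. These arrangements were studied further in \cite{GMMR}. M\"uhlherr and Wiesner \cite{MW} extended the construction to hypergraphs and gave a necessary condition for freeness.
\end{example}

\begin{example}\label{ex:cycle}
The cycle $C_n$ yields the cone over the Shi arrangement. It is free with exponents $(1,n,\dots,n)$, see \cite{Ath} and \cite[Prop.~3.1]{CK}. Thus it uses $n^2-n+1$ of the $2^n-1$ hyperplanes of $\R_n$.
\end{example}

None of the free arrangements in \cite{CK} has an exponent larger than its rank. In this article we show that this is not a peculiarity of graphs. We address two questions:
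\begin{enumerate}
\item Which $0/1$-arrangements are free?
\item How large can a free arrangement of given rank be?
\end{enumerate}
Our first theorem answers the second question for $0/1$-arrangements.

\begin{theorem}[Cor.~\ref{cor:bound}]\label{thm:A}
Let $\operatorname{char}F\neq2$ and let $\A$ be a free $0/1$-arrangement of rank $r\ge1$. Then all exponents of $\A$ are at most $r$. Hence $|\A|\le r^2-r+1$, and over the reals $\A$ has at most $2(r+1)^{r-1}$ chambers.
\end{theorem}

The cycles attain all three bounds. To answer the first question, we attach to each partition $\pi$ of $\{0,\dots,n\}$ a vector space $\Lie_\A(\pi)$. It is spanned by the trivalent trees on the blocks of $\pi$ whose edges define hyperplanes of $\A$, subject to the relations of a Lie algebra (Def.~\ref{def:lie}). Splitting a leaf gives an explicit linear map $\partial_k$ on the trees with $k+1$ leaves (Def.~\ref{def:partial}).

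\begin{theorem}[Thm.~\ref{thm:filtration}, Thm.~\ref{thm:criterion}]\label{thm:B}
Let $\operatorname{char}F\ne2$ and let $\A$ be a $0/1$-arrangement in $F^n$. Put $a_k\coloneqq\sum_{|\pi|=k+1}\dim\Lie_\A(\pi)$ and $g_k\coloneqq\dim\ker\partial_k$.
\begin{enumerate}
\item The module of logarithmic $1$-forms of $\A$ has the Hilbert series
\[
\frac{n+\sum_{k\ge1}a_k\,(q^{-1}-1)^k}{(1-q)^n}.
\]
\item The arrangement $\A$ is free if and only if $\sum_{k\ge1}g_k=\rk\A$. In this case exactly $g_k$ exponents are equal to $k$.
\end{enumerate}
\end{theorem}

A general free arrangement can have arbitrarily large exponents already in rank two. Our main theorem says that in characteristic zero, large localizations of small rank are the only way to exceed a linear bound.

\begin{theorem}[Section~\ref{sec:general}]\label{thm:C}
There are absolute constants $r_0$ and $C$ with the following property. Let $\A$ be an arrangement of rank $r\ge1$ over a field of characteristic zero, and suppose that every localization of rank at most $r_0$ has at most $m$ hyperplanes.
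\begin{enumerate}
\item If $\A$ is free, then all exponents of $\A$ are at most $Cmr$.
\item If the characteristic polynomials of all localizations of $\A$ have only real roots, for instance if $\A$ is free or factored, then $|\A|\le Cmr^2$.
\end{enumerate}
\end{theorem}

For a finite set $\Sigma\subseteq\CC$, a subspace of dimension $k$ contains at most $|\Sigma|^k$ vectors of $\Sigma^n$. We therefore obtain:

\begin{cor}
A free arrangement of rank $r$ with normal vectors in $\Sigma^n$ has exponents $O_\Sigma(r)$ and $O_\Sigma(r^2)$ hyperplanes.
\end{cor}

The reflection arrangement of $G(k,1,r)$ has the exponents $1,k+1,\dots,(r-1)k+1$ and satisfies the hypothesis with $m=O(k)$. So Theorem~\ref{thm:C} has the right order in both $m$ and $r$. The assumptions on the field are needed: the arrangement of all hyperplanes of $\mathbb F_p^r$ is free with exponents $1,p,\dots,p^{r-1}$, and for $p=2$ it is $\R_r$.

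Theorem~\ref{thm:C} resembles the growth rate theorems for matroids \cite{GKW,GNW}. These give quadratic bounds when all minors of rank two are small. This hypothesis already fails for the family $\A_{C_n}$, and freeness does not pass to minors. For regular matroids, freeness and exponents were recently analyzed by Liang and Wang \cite{LW}. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use iterated residues, whose connection with free Lie algebras goes back to Schechtman and Varchenko \cite{SV}. Lie relations also govern the wall crossings of $\R_n$ \cite{LNO}, and our trees play the part that cliques play for graphic arrangements in \cite{DiP}. The proof of Theorem~\ref{thm:C} is a stability result for the fractional Sylvester--Gallai theorem of \cite{BDWY,DSW}.

We do not settle the questions of \cite{CK} on asphericity and on integral roots. Moreover, our value of $r_0$ is very large, which suggests the following question.

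\begin{problem}
Does Theorem~\ref{thm:C}\,(1) hold with $r_0=2$?
\end{problem}

Section~\ref{sec:pre} collects the background. In Section~\ref{sec:trees} we construct residues along trees and prove Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:forms}. Section~\ref{sec:config} provides tools for point configurations, and Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:pre}

\subsection{Freeness}
We follow \cite{OT}. An \df{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$, and $Q(\A)\coloneqq\prod_{H}\alpha_H$. We write $L_k(\A)$ for the set of intersections of codimension $k$. For an intersection $X$, the \df{localization} is $\A_X\coloneqq\{H\in\A\mid X\subseteq H\}$, and $m_X\coloneqq|\A_X|$. Note that $\A$ is one of its own localizations.

The arrangement is \df{free} if its module $D(\A)$ of logarithmic derivations is free over the polynomial ring $F[V]$. The \df{exponents} are the degrees of a homogeneous basis. They are the roots of the characteristic polynomial $\chi(\A)$ \cite[Thm.~4.137]{OT}, so their sum is $|\A|$. Exactly $\rk\A$ of them are nonzero, and one of them is $1$ if $\A\neq\emptyset$. Localizations of free arrangements are free \cite[Thm.~4.37]{OT}.

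\begin{lemma}\label{lem:variance}
If $\A$ has rank $r\ge1$ and $\chi(\A)$ has only real roots, then
\[
\sum_{X\in L_2(\A)}(m_X-1)(m_X-2)\ \ge\ \frac{|\A|^2}{r}-|\A|.
\]
\end{lemma}
\begin{proof}
The nonzero roots $e_1,\dots,e_r$ satisfy $\sum e_i=|\A|$ and $\sum_{i<j}e_ie_j=\sum_X(m_X-1)$. Since $|\A|^2-|\A|=\sum_Xm_X(m_X-1)$, the left side equals $\sum e_i^2-|\A|$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Logarithmic forms}
The module $\Omega^1(\A)$ of \df{logarithmic $1$-forms} consists of the rational $1$-forms $\omega$ such that $Q(\A)\omega$ and all $Q(\A)\frac{d\alpha_H}{\alpha_H}\wedge\omega$ are polynomial. We grade it by the degree of the coefficients, so $d\alpha_H/\alpha_H$ has degree $-1$. The modules $\Omega^1(\A)$ and $D(\A)$ are dual to each other \cite[Thm.~4.75]{OT}. Hence $\A$ is free with exponents $d_1,\dots,d_n$ if and only if $\Omega^1(\A)$ has a basis of degrees $-d_1,\dots,-d_n$.

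For $H\in\A$ we can write $\omega=f\,d\alpha_H/\alpha_H+\eta$, where $f$ and $\eta$ have no pole along $H$. The \df{residue} $\res_H\omega\coloneqq f|_H$ is a well-defined rational function on $H$. It vanishes if and only if $\omega\in\Omega^1(\A\setminus\{H\})$. The first part of the next lemma is known, see \cite{Zie,AD}.

\begin{lemma}\label{lem:local}
Let $\omega\in\Omega^1(\A)$.
\begin{enumerate}
\item The function $\res_H\omega$ has poles only along the $X\in L_2(\A)$ contained in $H$, and the order of such a pole is at most $m_X-2$.
\item Suppose that $\A_X=\{H_1,H_2,H_3\}$, where $H_i=\ker\alpha_i$ and $\alpha_1+\alpha_2+\alpha_3=0$. Then
\[
(\alpha_2\res_{H_1}\omega)|_X=(\alpha_3\res_{H_2}\omega)|_X=(\alpha_1\res_{H_3}\omega)|_X .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly the residue has no other poles. Choose coordinates $x,y,z_3,\dots,z_n$ with $H=\{x=0\}$ and $X=\{x=y=0\}$. By Saito's criterion, $\Omega^1(\A_X)$ has the basis
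\[
\frac{dx}{x},\qquad \eta\coloneqq\frac{x\,dy-y\,dx}{Q(\A_X)},\qquad dz_3,\dots,dz_n .
\]
Thus $\omega$ is a combination of these forms whose coefficients are regular at the generic point of $X$. As $\res_H\eta$ is a constant multiple of $y^{2-m_X}$, we get (1).

In (2) we have $\eta=(\alpha_1d\alpha_2-\alpha_2d\alpha_1)/(\alpha_1\alpha_2\alpha_3)$. This form is invariant under cyclic permutations of the indices, and $\res_{H_1}\eta=1/\alpha_2$. So all three expressions equal the restriction to $X$ of the coefficient of $\eta$.
\end{proof}

\subsection{The resonance arrangement}
From here until the end of Section~\ref{sec:forms} we assume $\operatorname{char}F\neq2$. Put $N\coloneqq\{0,1,\dots,n\}$ and $x_0\coloneqq-x_1-\dots-x_n$. Then $H_I=H_{N\setminus I}$, so the hyperplanes of $\R_n$ correspond to the partitions of $N$ into two blocks.

For $\emptyset\ne B\subseteq N$ let $V_B\coloneqq\{x\in F^B\mid x_B=0\}$. Let $Q_B\in F[V_B]$ be the defining polynomial of the resonance arrangement in $V_B$. It has one factor $x_{B'}$ for each partition $\{B',B''\}$ of $B$. We write $\Pi_k$ for the set of partitions of $N$ into $k+1$ blocks. Each $\pi\in\Pi_k$ defines a subspace
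\[
X_\pi\coloneqq\bigcap_{B\in\pi}H_B=\prod_{B\in\pi}V_B
\]
of codimension $k$. Over $\QQ$, the following lemma is \cite[Lem.~2.10]{CK}.

\begin{lemma}\label{lem:triples}
Three distinct hyperplanes of $\R_n$ meet in codimension two if and only if they are $H_I,H_J,H_K$ for some $\{I,J,K\}\in\Pi_2$. No fourth hyperplane contains their intersection.
\end{lemma}
\begin{proof}
Suppose that three distinct nonzero $0/1$-vectors are dependent. All coefficients of the relation are nonzero. So the nonzero rows of the matrix with these columns are among $110,101,011,111$, and $111$ cannot occur together with another of these rows. The first three rows are independent because $2\ne0$. Hence exactly two of them occur, and one vector is the sum of the other two. This gives the required partition. The remaining claims are clear.
\end{proof}

\section{Residues along trees}\label{sec:trees}

\begin{definition}
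Let $k\ge1$ and $\pi\in\Pi_k$. A \df{tree on $\pi$} is a tree whose leaves are the blocks of $\pi$, and in which every other vertex has three edges, equipped with a cyclic order. We call $k$ its \df{order}. Removing an edge separates $N$ into two sets, so every edge defines a hyperplane of $\R_n$. If all these hyperplanes belong to a $0/1$-arrangement $\A$, we speak of an \df{$\A$-tree}.

Suppose that a leaf $B$ of $T$ is the disjoint union of nonempty sets $B'$ and $B''$. The \df{splitting} $T[B',B'']$ arises by attaching the new leaves $B'$ and $B''$ to the vertex $B$, with the cyclic order (old edge, $B'$, $B''$).
\end{definition}

A tree of order one is a single edge. Every tree can be grown from any one of its edges by repeated splitting.

\begin{proposition}\label{prop:res}
For $\omega\in\Omega^1(\R_n)$ there is a unique family of functions
\[
\res_T\omega\in\Bigl(\prod_{B\in\pi}Q_B\Bigr)^{-1}F[X_\pi],\qquad T\text{ a tree on }\pi,
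\]
such that $\res_T\omega=\res_{H_I}\omega$ for the edge with leaves $I$ and $N\setminus I$, and
\begin{equation}\label{eq:split}
\res_{T[B',B'']}\omega=(x_{B'}\res_T\omega)|_{x_{B'}=0}
\end{equation}
for every splitting.
\end{proposition}
\begin{proof}
We use induction on the order $k$. For $k=1$ the claim on the denominator follows from Lemmas~\ref{lem:local} and~\ref{lem:triples}.

A tree $T$ of order $k\ge2$ has two leaves with a common neighbor. Hence it is a splitting, and we define $\res_T\omega$ by \eqref{eq:split}. If $k=2$, the three possible choices agree by Lemma~\ref{lem:local}\,(2). If $k\ge3$, two different choices $(B',B'')$ and $(C',C'')$ involve four distinct leaves. Let $T_0$ be the tree in which both splittings are undone. The denominator of $x_{B'}x_{C'}\res_{T_0}\omega$ does not vanish identically on $X_\pi$, and both choices yield the restriction of this function to $X_\pi$.

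It remains to bound the denominator of $\res_T\omega$. Fix a leaf $B$ and grow $T$ from the edge at $B$, so that $B$ is never split. We start from
\[
Q_B\res_{H_B}\omega\in F[V_B]\otimes F(V_{N\setminus B}),
\]
and all operations \eqref{eq:split} act on the second factor. Therefore the reduced denominator of $\res_T\omega$ divides $Q_Bh_B$ for a polynomial $h_B$ that does not involve the coordinates of $V_B$. This holds for every $B\in\pi$. An irreducible factor of the denominator involves the coordinates of some $V_B$. So it divides $Q_B$, and it occurs only once.
\end{proof}

The map $\res_T$ is $F[V]$-linear and raises the degree by the order of $T$. Growing a tree from a suitable edge also shows that
\begin{equation}\label{eq:support}
\res_T\omega=0\quad\text{if $\omega\in\Omega^1(\A)$ and $T$ is not an $\A$-tree.}
\end{equation}

\begin{theorem}\label{thm:tree}
Let $\A$ be a $0/1$-arrangement. Suppose that $\omega\in\Omega^1(\A)$ is homogeneous of degree $-d$ and has a pole along $H$. Then there is an $\A$-tree $T$ of order at least $d$ such that $\res_T\omega\ne0$ and one edge of $T$ defines $H$.
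\end{theorem}
\begin{proof}
Start with the single edge that defines $H$, and split leaves as long as this is possible with a nonzero residue. Let $T$ be the final tree and $k$ its order. By Proposition~\ref{prop:res}, a pole of $\res_T\omega$ would be a simple pole along some $x_{B'}=0$, and then $\res_{T[B',B'']}\omega\ne0$. So $\res_T\omega$ is a nonzero polynomial. Its degree is $k-d$, whence $k\ge d$. By \eqref{eq:support}, $T$ is an $\A$-tree.
\end{proof}

\begin{cor}\label{cor:bound}
Let $\A$ be a free $0/1$-arrangement of rank $r\ge 1$, and let $h$ be the largest size of a set $I\subseteq[n]$ with $H_I\in\A$. Then every exponent is at most $\min(r,h)$. In particular, Theorem~\ref{thm:A} holds.
\end{cor}
\begin{proof}
An exponent $d\geq1$ gives a nonzero form of degree $-d$, and this form has a pole. Thus there is an $\A$-tree on some $\pi\in\Pi_k$ with $k\ge d$. All hyperplanes $H_B$ with $B\in\pi$ belong to $\A$, so $k=\codim X_\pi\le r$. The complement of the block containing $0$ has at least $k$ elements, so $k\le h$.

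Since one exponent is $1$, we get $|\A|\le1+(r-1)r$. By Zaslavsky's theorem, a real free arrangement has $\prod_i(1+d_i)$ chambers, and this is at most $2(r+1)^{r-1}$.
\end{proof}

\section{Free $0/1$-arrangements}\label{sec:forms}

In this section $\A$ is an arbitrary $0/1$-arrangement in $F^n$. We first determine the relations among the residues and then count the generators of $\Omega^1(\A)$.

\subsection{The Lie relations}
Choose a block $B_0$ of $\pi=\{B_0,\dots,B_k\}$ as the root. We read a vertex with the cyclic order (towards the root, $T_1$, $T_2$) as the bracket $[T_1,T_2]$. A tree on $\pi$ then becomes a Lie monomial in the letters $B_1,\dots,B_k$. Antisymmetry says that reversing one cyclic order changes the sign. The Jacobi identity relates the three ways of joining four branches along an inner edge. Together these relations do not depend on the root.

\begin{definition}\label{def:lie}
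Let $\Lie(\pi)$ be the $F$-span of the trees on $\pi$ modulo antisymmetry and the Jacobi identity. Let $\Lie_\A(\pi)$ be its quotient by all trees that are not $\A$-trees.
\end{definition}

Thus $\Lie(\pi)$ is the multilinear part of the free Lie algebra on $k$ letters. Expanding the brackets embeds it into the span of the words that use each letter once \cite{Reu}.

\begin{lemma}\label{lem:jacobi}
For $\omega\in\Omega^1(\A)$, the assignment $T\mapsto\res_T\omega$ induces a linear map on $\Lie_\A(\pi)$.
\end{lemma}
\begin{proof}
In view of \eqref{eq:support} we only have to check the Lie relations. Antisymmetry follows from \eqref{eq:split}, because $x_{B''}=-x_{B'}$ on $V_B$.

The three trees of a Jacobi relation arise by the same splittings from the three trees $[I_1,[I_2,I_3]]$, $[I_2,[I_3,I_1]]$, $[I_3,[I_1,I_2]]$ on some $\sigma=\{I_0,I_1,I_2,I_3\}\in\Pi_3$. It suffices to treat these. Put $f\coloneqq\res_{H_{I_0}}\omega$ and $u_j\coloneqq x_{I_j}$, so that $u_1+u_2+u_3=0$ on $H_{I_0}$. Then $f=h/(u_1u_2u_3)$, where $h$ is regular at the generic point of $X_\sigma$. By Proposition~\ref{prop:res}, the function $(u_1f)|_{u_1=0}=-h/u_2^2$ has at most a simple pole along $X_\sigma$. Hence $h$ vanishes on $X_\sigma$, and
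\[
f=\frac{a}{u_1u_2}+\frac{b}{u_2u_3}
\]
with $a$ and $b$ regular at the generic point of $X_\sigma$. The residues along the three trees are the restrictions of $a$, $b-a$ and $-b$. Their sum is zero.
\end{proof}

Conversely, there are no further relations.

\begin{lemma}\label{lem:lift}
Let $\pi\in\Pi_k$ with $k\ge1$, and let $\lambda\in\Lie_\A(\pi)^*$. There is a form $\omega_\lambda\in\Omega^1(\A)$ of degree $-k$ which is pulled back from $V/X_\pi$ and satisfies $\res_T\omega_\lambda=\lambda(T)$ for all trees $T$ on $\pi$.
\end{lemma}
\begin{proof}
The hyperplanes of $\R_n$ that contain $X_\pi$ form the resonance arrangement in $V/X_\pi$ with ground set $\pi$, and residues commute with the pullback. So we may assume that $k=n$ and that all blocks are singletons. We take $0$ as the root.

For a word $w=i_1\cdots i_k$ put $y_0\coloneqq0$ and $y_j\coloneqq x_{i_1}+\dots+x_{i_j}$. Consider
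\[
\omega_w\coloneqq(-1)^{k-1}\sum_{j=0}^k\frac{dy_j}{\prod_{l\ne j}(y_j-y_l)} .
\]
Its polar part along $y_j=y_l$ is a multiple of $d(y_j-y_l)$, so $\omega_w\in\Omega^1(\R_k)$. Its residue along the root edge $y_k=0$ is $p_w\coloneqq1/(y_1\cdots y_{k-1})$. For a partition $\{I,J\}$ of $[k]$ we have
\[
(x_Ip_w)|_{x_I=0}=
\begin{cases}
p_up_v&\text{if $w=uv$ and $I$ is the set of letters of $u$,}\\
-p_up_v&\text{if $w=uv$ and $J$ is the set of letters of $u$,}\\
0&\text{otherwise.}
\end{cases}
\]
By induction, $\res_T\omega_w$ is the coefficient of $w$ in the expansion of $T$. These coefficients span $\Lie(\pi)^*$. Hence some linear combination $\omega_\lambda$ of the $\omega_w$ has the prescribed residues.

If $\omega_\lambda$ has a pole along $H$, then Theorem~\ref{thm:tree} for $\R_k$ gives a tree $T$ of order $k$ with an edge defining $H$ and $\lambda(T)\ne0$. So $H\in\A$.
\end{proof}

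By \eqref{eq:support}, $\res_T\omega_\lambda$ vanishes unless every leaf of $T$ is a union of blocks of $\pi$. Define
\[
W_k\coloneqq\{\omega\in\Omega^1(\A)\mid\res_T\omega=0\text{ for all trees $T$ of order greater than $k$}\}.
\]
Then $W_0$ is the module of polynomial $1$-forms and $W_n=\Omega^1(\A)$.

\begin{theorem}\label{thm:filtration}
For $k\ge1$, the residues along trees of order $k$ give an isomorphism of graded modules
\[
W_k/W_{k-1}\ \cong\ \bigoplus_{\pi\in\Pi_k}\Lie_\A(\pi)^*\otimes F[X_\pi],
\]
where $\Lie_\A(\pi)^*$ is placed in degree $-k$. In particular, Theorem~\ref{thm:B}\,(1) holds, and the exponents of a free $0/1$-arrangement satisfy $\sum_i\binom{d_i}{k}=a_k$ for all $k\ge1$.
\end{theorem}
\begin{proof}
For $\omega\in W_k$ and $T$ of order $k$, the function $\res_T\omega$ has no poles by Proposition~\ref{prop:res}. Together with Lemma~\ref{lem:jacobi}, this defines a map from $W_k$ to the right side. Its kernel is $W_{k-1}$. It is surjective because $\omega_\lambda$ lies in $W_k$ and maps to $\lambda\otimes1$.

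The quotient $W_k/W_{k-1}$ thus has the Hilbert series $a_kq^{-k}/(1-q)^{n-k}$, and $W_0$ has the Hilbert series $n/(1-q)^n$. If $\A$ is free, the sum equals $\sum_iq^{-d_i}/(1-q)^n$. Substituting $q^{-1}=1+u$ gives the last claim.
\end{proof}

\begin{example}
Let $F=\QQ$ and let the graph $G$ be a tree with $n_k$ connected subsets of size $k$. An $\A_G$-tree on $\pi\in\Pi_k$ exists only if the blocks not containing $0$ partition a connected set $I$ into $k$ connected sets. There are $\binom{|I|-1}{k-1}$ such partitions of $I$. For each of them, $\Lie_{\A_G}(\pi)$ is the root space for the sum of the simple roots in the Kac--Moody algebra of the contracted tree. This space has dimension one, see \cite{VV}. The numerator of the Hilbert series is therefore
\[
n+\sum_{I}(q^{-|I|}-q^{1-|I|})=\sum_{k\ge1}(n_k-n_{k+1})q^{-k}.
\]
If $\A_G$ is free, its exponents thus form the partition dual to $(n_1,n_2,\dots)$, as in \cite[Thm.~4.1]{CK}. The star with four leaves has $n_2=4<n_3=6$, so its arrangement is not free.
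\end{example}

\subsection{The criterion}

\begin{definition}\label{def:partial}
For $k\ge1$, the linear map
\[
\partial_k:\bigoplus_{\pi\in\Pi_k}\Lie_\A(\pi)\longrightarrow\bigoplus_{\sigma\in\Pi_{k+1}}\ \bigoplus_{B'\in\sigma}\Lie_\A(\sigma)
\]
sends a tree $T$ to the sum of all its splittings $T[B',B'']$. Here $(B',B'')$ runs over ordered pairs, and a splitting on $\sigma$ is placed in the summand $(\sigma,B')$. We put $g_k\coloneqq\dim\ker\partial_k$.
\end{definition}

The map is well defined, since splitting a fixed leaf respects all relations.

\begin{theorem}\label{thm:criterion}
A minimal homogeneous generating set of $\Omega^1(\A)$ consists of $n-\rk\A$ forms of degree $0$ and $g_k$ forms of degree $-k$ for each $k\ge1$. In particular, Theorem~\ref{thm:B}\,(2) holds.
\end{theorem}
\begin{proof}
Write $M\coloneqq\Omega^1(\A)$ and $\mathfrak m\coloneqq(x_1,\dots,x_n)$, and let $E_k$ be the part of $W_k$ of degree $-k$. By Theorem~\ref{thm:filtration}, the spaces $E_0,\dots,E_n$ generate $M$. For $k\ge1$, the residues identify $E_k$ with $\bigoplus_{\pi\in\Pi_k}\Lie_\A(\pi)^*$, because $W_{k-1}$ vanishes in degree $-k$. The number of generators of degree $-k$ is the codimension of $E_k\cap\mathfrak mM$ in $E_k$.

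Let $k\ge1$, $\sigma\in\Pi_{k+1}$, $B\in\sigma$ and $\lambda\in\Lie_\A(\sigma)^*$. As $x_B$ vanishes on $X_\sigma$, we have $x_B\omega_\lambda\in E_k$. Let $T$ be a tree on $\pi\in\Pi_k$. The residue $\res_T(x_B\omega_\lambda)$ vanishes unless $\pi$ arises from $\sigma$ by merging $B$ with another block $B''$. In that case $\res_T\omega_\lambda$ is a function of degree $-1$ on the line $X_\pi/X_\sigma$. By \eqref{eq:split} it equals $\lambda(T[B,B''])/x_B$. This shows that
\begin{equation}\label{eq:relation}
x_B\,\omega_\lambda=\partial_k^*(\lambda)\quad\text{in }E_k,
\end{equation}
where $\lambda$ is placed in the summand $(\sigma,B)$. So $\operatorname{im}\partial_k^*\subseteq E_k\cap\mathfrak mM$.

Conversely, let $\omega\in E_k\cap\mathfrak mM$. We can write $\omega=\sum h_\lambda\omega_\lambda$ with homogeneous polynomials $h_\lambda$, where $\lambda$ runs through bases of the spaces $\Lie_\A(\sigma)^*$ with $\sigma\in\Pi_{k+1}\cup\dots\cup\Pi_j$, for some $j>k$. All residues of $\omega$ of order $j$ vanish. Hence, for $\sigma\in\Pi_j$, the corresponding coefficients $h_\lambda$ vanish on $X_\sigma$, so they lie in the ideal $(x_B\mid B\in\sigma)$. If $j>k+1$, Equation~\eqref{eq:relation} now gives an expression of the same kind with $j-1$ in place of $j$. If $j=k+1$, the $h_\lambda$ are linear, and \eqref{eq:relation} shows that $\omega\in\operatorname{im}\partial_k^*$. Thus there are $\dim\operatorname{coker}\partial_k^*=g_k$ generators of degree $-k$.

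For $k=0$ the same reduction ends with the relations $x_I\cdot dx_I/x_I=dx_I$. So $E_0\cap\mathfrak mM$ is spanned by the $dx_I$ with $H_I\in\A$ and has dimension $\rk\A$.

Finally, $M$ has rank $n$. It is therefore free if and only if it has $n$ generators.
\end{proof}

\begin{example}
An element of $\ker\partial_1$ is a function on $\A$ that is constant on each triple of hyperplanes of $\A$ as in Lemma~\ref{lem:triples}. For $\A=\R_3\setminus\{H_{\{1,2,3\}}\}$ this gives $g_1=1$. There are three such triples and no $\A$-trees of order three, so $g_2=3$. Since $g_1+g_2>3$, the arrangement is not free.
\end{example}

\section{Point configurations}\label{sec:config}

In this section $P$ is a nonempty finite set of pairwise nonproportional nonzero vectors spanning a complex vector space $W$. We call them \df{points}. For $S\subseteq P$ we write $\rk S$ for the dimension of the span of $S$.

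\subsection{Weights and inner products}
A weight $w:P\to\mathbb R_{\ge0}$ is \df{admissible} if $w(S)\coloneqq\sum_{p\in S}w(p)\le\rk S$ for all $S\subseteq P$. Weights on subsets of $P$ are extended by zero. An average of admissible weights is admissible. The next two lemmas are known, see \cite{Fuj} for the first and \cite{Bar,For} for the second. We include the short proofs.

\begin{lemma}\label{lem:weight}
Every nonempty $A\subseteq P$ has an admissible weight $w_A:A\to(0,1]$ such that for all $t>0$, the set $S=\{a\in A\mid w_A(a)\le t\}$ satisfies $\rk S=w_A(S)\le t|A|$.
\end{lemma}
\begin{proof}
Let $w=w_A$ maximize $\prod_{a\in A}w(a)$ among the admissible weights. Call $S\subseteq A$ tight if $w(S)=\rk S$. By submodularity, unions and intersections of tight sets are tight. Since no value of $w$ can be increased, each $a$ lies in a smallest tight set $S_a$. If some $b\in S_a$ had $w(b)>w(a)$, we could increase the product by moving a little weight from $b$ to $a$. Hence $\{w\le t\}$ is a union of sets $S_a$, and so it is tight.
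\end{proof}

Whenever a Hermitian inner product on $W$ is given, we rescale the points to unit vectors.

\begin{lemma}\label{lem:position}
For every admissible weight $w$ there is an inner product on $W$ such that $\sum_pw(p)|\ip pv|^2\le2$ for all unit vectors $v$.
\end{lemma}
\begin{proof}
By Edmonds' description of the matroid polytope \cite{Edm}, $w$ is a convex combination of indicator functions of independent sets. Hence $w\le\sum_B\theta_B1_B$ for a probability distribution $\theta$ on the bases $B\subseteq P$ of $W$. For any inner product, Hadamard's inequality gives
\[
\Phi\coloneqq\sum_B\theta_B\log\frac{\prod_{p\in B}\ip pp}{\det(\ip p{p'})_{p,p'\in B}}\ \ge\ 0 .
\]
Suppose that $v$ violates the claim, and replace $\ip xy$ by $\ip xy-\frac12\ip xv\ip vy$. This halves every determinant and multiplies $\ip pp$ by $1-\frac12|\ip pv|^2$. So $\Phi$ decreases by at least $1-\log2>0$. This can happen only finitely often.
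\end{proof}

Two unit vectors $a,b$ are \df{close} if $|\ip ab|\ge1/2$. Among three linearly dependent unit vectors two are close, since otherwise their Gram matrix would be strictly diagonally dominant.

\begin{lemma}\label{lem:dense}
Let $A$ and $B$ be finite sets of unit vectors and let $r,s,t,\delta>0$. Assume that $\rk A\le r$ and that
\[
\sum_{a\in A}|\ip av|^2\le s,\qquad\sum_{b\in B}|\ip bv|^2\le t
\]
for all unit vectors $v$. Let $E\subseteq A\times B$ be a set of at least $\delta rst$ close pairs. Then there are $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\le4s$, $|B'|\le4t$ and $|E\cap(A'\times B')|\ge\delta^3st/256$.
\end{lemma}
\begin{proof}
The matrix $G=(\ip ab)_{a\in A,b\in B}$ has rank at most $r$ and operator norm at most $\sqrt{st}$. Let $M$ agree with $G$ on $E$ and be zero elsewhere. H\"older's inequality for Schatten norms gives
\[
|E|/4\le\operatorname{tr}(M^*G)\le\|M\|_4\|G\|_{4/3}\le\|M\|_4\,r^{3/4}\sqrt{st}.
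\]
So the number of tuples $(a,a',b,b')$ with $\{a,a'\}\times\{b,b'\}\subseteq E$ is at least
\[
\|M\|_4^4\ge\frac{|E|^4}{256\,r^3s^2t^2}\ge|E|\,\frac{\delta^3st}{256}.
\]
Choose $(a,b)\in E$ with the largest number of completions $(a',b')$. Let $A'$ be the set of neighbors of $b$ in $E$, and $B'$ the set of neighbors of $a$. The bounds on their sizes follow from the hypothesis with $v=b$ and $v=a$.
\end{proof}

\subsection{Collinear triples}
A \df{triple system} on $P$ is a set $\Theta\subseteq P^3$ such that each member consists of three distinct collinear points and is determined by any two of its coordinates. As in \cite{BDWY}, one obtains a triple system as follows. On every line with $m\ge3$ points choose an idempotent Latin square $\circ$, which exists for all $m\ge3$. Then take the $m(m-1)$ triples $(a,b,a\circ b)$ with $a\ne b$. Thus the normal vectors of a complex arrangement $\A$ carry a triple system with
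\begin{equation}\label{eq:theta}
|\Theta|\ge\sum_{X\in L_2(\A)}m_X(m_X-2).
\end{equation}
The following is a form of the fractional Sylvester--Gallai theorem \cite{BDWY,DSW}.

\begin{lemma}\label{lem:SG}
If $|S|\le D\rk S$ for all $S\subseteq P$, then every triple system on $P$ has at most $24D|P|$ members.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:position} to the constant weight $1/D$. Then every point is close to at most $8D$ points. Every triple has a close pair in one of three positions.
\end{proof}

The next lemma shows that a set which is almost invariant under a well spread set of points must be much larger than that set.

\begin{lemma}\label{lem:growth}
For $0<\delta\le1$ and every integer $t\ge0$ there is a constant $\kappa(\delta,t)>0$ with the following property. Let $\Theta$ be a triple system on $P$, let $\Gamma,Y\subseteq P$ be nonempty and let $s\ge1$. Assume that the constant weight $s/|\Gamma|$ on $\Gamma$ is admissible and that
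\[
|\Theta\cap(\Gamma\times Y\times Y)|\ge\delta|\Gamma||Y|.
\]
Then $|Y|\ge\kappa(\delta,t)\,s^t|\Gamma|$.
\end{lemma}
\begin{proof}
We only consider triples $(a,b,c)$ in $\Gamma\times Y\times Y$. There are at most $|Y|^2$ of them, so $|Y|\ge\delta|\Gamma|$. This proves the case $t=0$, and also the case where $s$ is bounded in terms of $\delta$. We proceed by induction on $t$. Put $\varepsilon\coloneqq\delta/10$ and assume that $\varepsilon s\ge256$.

The set $Y_0\coloneqq\{y\in Y\mid w_Y(y)\le\varepsilon s/|Y|\}$ has rank at most $\varepsilon s$. If $b\in Y_0$, then $a$ lies in the span of $Y_0\cup\{c\}$. For fixed $c$, this leaves at most $(\varepsilon s+1)|\Gamma|/s\le2\varepsilon|\Gamma|$ choices of $a$. By symmetry, at most $4\varepsilon|\Gamma||Y|$ triples have $b\in Y_0$ or $c\in Y_0$. We discard them.

Apply Lemma~\ref{lem:position} to the average of $w_Y$ and the weight $s/|\Gamma|$ on $\Gamma$. For every unit vector $v$ we get
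\begin{equation}\label{eq:caps}
\sum_{a\in\Gamma}|\ip av|^2\le\frac{4|\Gamma|}{s},\qquad
|\{y\in Y\setminus Y_0\mid y\text{ is close to }v\}|\le\frac{16|Y|}{\varepsilon s}.
\end{equation}
We use the metric $\dist(x,y)\coloneqq(1-|\ip xy|^2)^{1/2}$ on projective space. For a triple $(a,b,c)$, let $e$ be a unit vector orthogonal to $a$ in its two-dimensional span. Then
\[
\dist(b,c)\le\dist(b,e)+\dist(e,c)=|\ip ab|+|\ip ac| .
\]
By \eqref{eq:caps}, the sum of $\dist(b,c)^2$ over all triples is at most $16|\Gamma||Y|/s$. So at most $\varepsilon|\Gamma||Y|$ triples have $\dist(b,c)>4/\sqrt{\varepsilon s}$. We discard these as well.

At least $\delta|\Gamma||Y|/2$ triples remain. Their pairs $\{b,c\}$ form a graph on $Y\setminus Y_0$ with at least $\delta|\Gamma||Y|/4$ edges. This graph has a nonempty subgraph of minimum degree at least $\delta|\Gamma|/4$. Fix a vertex $y$ of the subgraph, let $Z_i$ be the ball of radius $i$ around $y$ in the subgraph, and put $k\coloneqq\lfloor\sqrt{\varepsilon s}/8\rfloor$. All points $z\in Z_k$ satisfy $\dist(y,z)\le1/2$ and are therefore close to $y$. By \eqref{eq:caps}, we have $|Y|\ge\varepsilon s|Z_k|/16$.
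\begin{description}
\item[Case 1] Suppose that $|Z_{i+1}|>2|Z_i|$ for all $1\le i<k$. Then $|Y|\ge2^{k-1}\delta|\Gamma|/4$. This suffices, because $2^k$ grows faster than every power of $s$.
\item[Case 2] Suppose that $|Z_{i+1}|\le2|Z_i|$ for some $1\le i<k$. Then $Z_{i+1}$ spans at least $\delta|\Gamma||Z_i|/8\ge\delta|\Gamma||Z_{i+1}|/16$ edges, and each edge comes from a triple. By induction, $|Z_k|\ge|Z_{i+1}|\ge\kappa(\delta/16,t-1)s^{t-1}|\Gamma|$. The claim follows.\qedhere
\end{description}
\end{proof}

\section{Arrangements in characteristic zero}\label{sec:general}

In this section we prove Theorem~\ref{thm:C}. We write $x\lesssim y$ or $y\gtrsim x$ if $x\le Ky$ for an absolute constant $K$.

\subsection{A large subset of bounded rank}

\begin{proposition}\label{prop:inverse}
Let $P$ be a complex point configuration of rank $r$ with $|P|=\mu r^2$, and assume that $|S|\le\mu(\rk S)^2$ for all $S\subseteq P$. Suppose that $P$ carries a triple system $\Theta$ with $|\Theta|\ge|P|^2/(2r)$. Then there is a subset $S\subseteq P$ with $\rk S\lesssim1$ and $|S|\gtrsim\mu$.
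\end{proposition}
\begin{proof}
Put $D\coloneqq\mu r$. Then the constant weight $1/D$ on $P$ is admissible, and $|\Theta|\ge rD^2/2$. We may permute the three coordinates of $\Theta$ freely. The proof has three steps.

\smallskip
(1) \emph{There are sets $A,B\subseteq P$ of size at most $8D$ with $|\Theta\cap(A\times B\times P)|\gtrsim D^2$.}

Apply Lemma~\ref{lem:position} to the weight $1/D$. After a permutation of the coordinates, $a$ is close to $b$ in at least $rD^2/6$ triples $(a,b,c)$. Now apply Lemma~\ref{lem:dense} to these pairs $(a,b)$, with $s=t=2D$.

\smallskip
(2) \emph{Either the proposition holds, or there are nonempty sets $\Gamma,Y\subseteq P$ with $|\Gamma|\gtrsim\mu$ such that every $a\in\Gamma$ satisfies}
\begin{equation}\label{eq:invariant}
|\Theta\cap(\{a\}\times Y\times Y)|\ge\delta|Y|,
\end{equation}
\emph{where $0<\delta\le1$ is an absolute constant.}

Choose a new inner product by applying Lemma~\ref{lem:position} to the average of $w_A$, $w_B$ and $1/D$. Each of these three weights $w$ then satisfies $\sum_pw(p)|\ip pv|^2\le6$ for all unit vectors $v$. Consider the triples $(a,b,c)$ from Step (1).

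Suppose first that $a$ is close to $b$ in at least a third of them. Then some $b\in B$ is close to $\gtrsim D$ points of $A$. Their total weight under $w_A$ is at most $24$, so half of them have weight $\lesssim1/D$. By Lemma~\ref{lem:weight}, this half has rank $\lesssim|A|/D\lesssim1$. Since $D\ge\mu$, the proposition holds.

After possibly exchanging the first two coordinates, we may therefore assume that $a$ is close to $c$ in at least a third of the triples. Let $E$ be the set of these pairs $(a,c)$. Then $|E|\ge\varepsilon D^2$ for an absolute constant $\varepsilon>0$, and each $a$ is the first entry of at most $8D$ pairs. Since $w_A(A)\le r$, at most $\varepsilon D/16$ points have $w_A(a)>16/(\varepsilon\mu)$. We remove their pairs from $E$, and at least $\varepsilon D^2/2$ pairs remain. For $j\ge0$ put
\begin{align*}
A_j&\coloneqq\{a\in A\mid2^{-j-1}<w_A(a)\le2^{-j}\},\qquad E_j\coloneqq E\cap(A_j\times P),\\
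\rho_j&\coloneqq w_A(\{a\in A\mid w_A(a)\le2^{-j}\}).
\end{align*}
Lemma~\ref{lem:weight} gives $\rk A_j\le\rho_j$. Moreover,
\[
\sum_{j\ge0}2^j\rho_j=\sum_{a\in A}w_A(a)\sum_{1\le2^j\le1/w_A(a)}2^j\le2|A|\le16D .
\]
Hence there is a $j$ with $E_j\ne\emptyset$ and $|E_j|\ge\varepsilon\,2^j\rho_jD/32$. As $E_j\neq\emptyset$, we have $2^j\ge\varepsilon\mu/32$.

Apply Lemma~\ref{lem:dense} to $E_j\subseteq A_j\times P$, with the rank bound $\rho_j$, with $s=12\cdot2^j$ and with $t=6D$. We obtain sets $A'\subseteq A_j$ and $B'\subseteq P$ with $|A'|\le48\cdot2^j$ and $|B'|\le24D$ such that $A'\times B\times B'$ contains $\gtrsim2^jD$ triples. Let $\Gamma$ consist of those $a\in A'$ that are the first entry of at least half the average number of these triples. Each of them is the first entry of $\gtrsim D$ and of at most $8D$ triples, and together they account for at least half of the triples. Thus $|\Gamma|\gtrsim2^j\gtrsim\mu$. The set $Y\coloneqq B\cup B'$ has at most $32D$ points, so \eqref{eq:invariant} holds.

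\smallskip
(3) \emph{At least half of $\Gamma$ lies in a subspace of bounded dimension.}

Put $\gamma\coloneqq|\Gamma|$, and for $j\ge1$ let
\[
\Gamma_j\coloneqq\{a\in\Gamma\mid4^j<\gamma\,w_\Gamma(a)\le4^{j+1}\}.
\]
Write $s\coloneqq2^j$ and suppose that $|\Gamma_j|\ge\gamma/s$. On $\Gamma_j$ we then have $s/|\Gamma_j|\le s^2/\gamma<w_\Gamma$, so the constant weight $s/|\Gamma_j|$ is admissible. By Lemma~\ref{lem:weight}, the span $U$ of $\Gamma_j$ has dimension at most $4s^2$.

Partition $Y$ according to the subspace $U+\CC y$. In a triple $(a,b,c)$ with $a\in\Gamma_j$, the points $b$ and $c$ define the same subspace. By \eqref{eq:invariant}, some class $Y'$ therefore satisfies
\[
|\Theta\cap(\Gamma_j\times Y'\times Y')|\ge\delta|\Gamma_j||Y'| .
\]
This class has rank at most $4s^2+1$. Lemma~\ref{lem:growth} with $t=6$ and the hypothesis on subsets of $P$ give
\[
\kappa(\delta,6)\,s^5\gamma\le\kappa(\delta,6)\,s^6|\Gamma_j|\le|Y'|\le\mu(4s^2+1)^2\le25\mu s^4 .
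\]
Since $\gamma\gtrsim\mu$, we conclude that $s\lesssim1$.

So there is an absolute constant $j_0\ge1$ with $|\Gamma_j|<\gamma/2^j$ for all $j>j_0$. Consequently, the set $S\coloneqq\{a\in\Gamma\mid\gamma\,w_\Gamma(a)\le4^{j_0+1}\}$ has at least $\gamma/2\gtrsim\mu$ points. By Lemma~\ref{lem:weight}, its rank is at most $4^{j_0+1}$.
\end{proof}

\subsection{Proof of the main theorem}
To pass from the number of hyperplanes to the individual exponents, we use residues once more.

\begin{proposition}\label{prop:density}
Let $\A$ be a complex arrangement with $|\A_X|\le D\codim X$ for all intersections $X$. If $\Omega^1(\A)$ contains a nonzero homogeneous form of degree $-d<0$, then $d\le24D+1$.
\end{proposition}
\begin{proof}
The hypothesis passes to subarrangements. So we may assume that the form $\omega$ has a pole along every hyperplane of $\A$. As $d>0$, this arrangement is not empty. For each $H\in\A$, the residue $\res_H\omega$ is nonzero of degree $1-d$. Lemma~\ref{lem:local}\,(1) thus gives
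\[
d-1\le\sum_{X\in L_2(\A),\ X\subseteq H}(m_X-2).
\]
Summing over $H$ and using \eqref{eq:theta} and Lemma~\ref{lem:SG}, we get $(d-1)|\A|\le|\Theta|\le24D|\A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The coefficients of $\A$ generate a subfield that embeds into $\CC$. Field extensions change neither the intersection lattice, nor freeness, nor the exponents. So we may assume that $F=\CC$. Let $r_0\ge1$ be the bound on $\rk S$ in Proposition~\ref{prop:inverse}.

Assume that the characteristic polynomials of all localizations have only real roots. Choose an intersection $X\ne V$ for which $\mu\coloneqq|\A_X|/(\codim X)^2$ is maximal. We claim that $\mu\lesssim m$. This is clear if $\mu<2$. Otherwise, let $P$ be the set of normal vectors of $\A_X$ and put $r'\coloneqq\codim X$. By the choice of $X$, every $S\subseteq P$ satisfies $|S|\le\mu(\rk S)^2$. Since $|P|\ge2r'$, Lemma~\ref{lem:variance} and \eqref{eq:theta} give a triple system with
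\[
|\Theta|\ge\frac{|P|^2}{r'}-|P|\ge\frac{|P|^2}{2r'} .
\]
Proposition~\ref{prop:inverse} yields $\gtrsim\mu$ hyperplanes in a localization of rank at most $r_0$. This proves the claim.

Now $|\A|\le\mu r^2\lesssim mr^2$, which is (2). The hypothesis of (2) holds for free and for factored arrangements, because both properties are local and imply integral roots \cite{OT}. Finally, every intersection $Y$ satisfies $|\A_Y|\le\mu r\codim Y$. If $\A$ is free, Proposition~\ref{prop:density} therefore bounds each exponent by $24\mu r+1\lesssim mr$. This is (1).
\end{proof}

\end{document}
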